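\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,dsfont}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\one}{\mathds{1}}
\newcommand{\tg}{\mathsf{t}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{introthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}

\title[Desingularization of SQG patches]{Desingularization of nondegenerate SQG patches:\\ almost sharp fronts for all time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the surface quasi-geostrophic equation, and its generalizations with kernel $|x|^{-\alpha}$, $0<\alpha<2$, near patches that rotate or travel rigidly. Every such patch that has smooth boundary and satisfies a nondegeneracy condition is shown to be a limit of $C^\infty$, compactly supported solutions with the same motion and symmetry. These solutions are almost sharp fronts of arbitrarily small thickness, and they remain so for all time. The condition is verified on all local branches of patches bifurcating from the disk and for concentrated vortex pairs.

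We start from the local stream function formulation that Radu and Stevenson used for the Euler equations. When $\alpha\ge1$ the velocity of a patch is unbounded, so there is no $C^1$ theory for the stream function. In its place we use a comparison principle for the singular part of the kernel, coupled to a Newton correction for the smooth part.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The SQG equations, steady patches, and almost sharp fronts}

Fix $0<\alpha<2$. Our subject is the active scalar equation
\begin{equation}\label{sqg}
\partial_t\tilde\theta+u\cdot\nabla\tilde\theta=0,\qquad u=-\nabla^\perp(K*\tilde\theta),\qquad K(x)=|x|^{-\alpha},
\end{equation}
posed on $\R^2$, with $\nabla^\perp=(-\partial_2,\partial_1)$. The usual constant in front of $K$ has been absorbed into the unit of time. The case $\alpha=1$ is the surface quasi-geostrophic (SQG) equation \cite{CMT}, and the Euler equations are the formal limit $\alpha\to0$.

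We look for solutions that move rigidly. Let
\begin{equation}\label{Q}
Q(x)=\Omega|x|^2/2\quad\text{or}\quad Q(x)=Wx_2,\qquad\Omega,W\in\R.
\end{equation}
The flow $\Phi_t$ of $\nabla^\perp Q$ is a uniform rotation or translation. For $\theta\in C^\infty_{\rm c}(\R^2)$, the function $\tilde\theta(t,\cdot)=\theta\circ\Phi_{-t}$ solves \eqref{sqg} exactly when
\begin{equation}\label{steady}
\nabla^\perp\Psi[\theta]\cdot\nabla\theta=0,\qquad\text{where }\Psi[\theta]=K*\theta+Q.
\end{equation}
For piecewise constant $\theta$ this equation takes the following form.

\begin{defn}[Steady patches]\label{def patch}
A patch is a function $\theta_0=\sum_{i=1}^n\sigma_i\one_{D_i}$, where $\sigma_i\in\R\setminus\{0\}$ and the $D_i$ are the interiors of pairwise disjoint $C^\infty$ Jordan curves $\Sigma_i$. The pair $(\theta_0,Q)$ is a steady patch if the continuous function $\Psi_0=\Psi[\theta_0]$ is constant on each $\Sigma_i$.
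\end{defn}

Nested curves are allowed, so multiply connected patches are included. Put $\Sigma=\bigcup_i\Sigma_i$, and let $\nu$ be the unit normal pointing to the side where $\theta_0$ is smaller. We regard the jump $\sigma=|\sigma_i|$, the smaller one-sided value $\theta_-$ of $\theta_0$, and $c=\Psi_0|_\Sigma$ as locally constant functions on $\Sigma$. With $\mu=\sigma\mathcal H^1|_\Sigma$ we have $\nabla\theta_0=-\nu\mu$.

A patch idealizes a rapid but smooth transition. Following C\'ordoba, Fefferman, and Rodrigo \cite{CFR}, a smooth solution is called an \emph{almost sharp front} of thickness $\delta$ if it is locally constant outside an $O(\delta)$ neighborhood of a smooth moving curve and its gradient is $O(1/\delta)$. The lifespan that the standard local theory gives to such a solution tends to zero with $\delta$. It is therefore not clear that a patch describes smooth solutions over any fixed period of time.

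We ask whether a steady patch is a limit of almost sharp fronts that perform the same rigid motion, and hence follow it forever. We prove that it is, under a nondegeneracy condition, and we verify this condition for two classical families.

\subsection{Survey of earlier work}

Local well-posedness for patches was established by Rodrigo \cite{Rod} and Gancedo \cite{Gan}, and for $\alpha>1$ by Chae, Constantin, C\'ordoba, Gancedo, and Wu \cite{CCCGW}. It was shown in \cite{CFR} that an almost sharp SQG front, for as long as it remains one, obeys the patch equation up to an error $O(\delta|\log\delta|)$. Fefferman, Luli, and Rodrigo \cite{FLR} improved the error, and Khor and Rodrigo \cite{KR} studied $\alpha>1$. Fefferman and Rodrigo \cite{FR} constructed almost sharp SQG fronts on a time interval independent of $\delta$. Their result requires analytic data and is local in time.

Rotating patches with $m$-fold symmetry bifurcate from the disk. This is due to Hassainia and Hmidi \cite{HH} for $\alpha<1$, and to Castro, C\'ordoba, and G\'omez-Serrano \cite{CCG16} for $\alpha\ge1$. Corotating and traveling pairs were found by Hmidi and Mateu \cite{HM} for $\alpha<1$, and by Cao, Qin, Zhan, and Zou \cite{CQZZ} for $\alpha\ge1$. Recent accounts of rigidly moving patches are \cite{Gar,Hmi}.

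The first nonradial global smooth SQG solutions with compact support were obtained by Castro, C\'ordoba, and G\'omez-Serrano \cite{CCG20}. They have three-fold symmetry and finite regularity, they bifurcate from a radial profile whose transition layer has a fixed width, and the proof is computer assisted. Smooth traveling and corotating solutions were later built variationally \cite{GS,GGS} and near point vortices \cite{ADDMW}. None of these constructions approximates a prescribed noncircular patch.

For the Euler equations such approximations are known. After the work of Castro, C\'ordoba, and G\'omez-Serrano \cite{CCG19} near the disk and of Elgindi and Huang \cite{EH} near the Bahouri--Chemin patch, Radu and Stevenson \cite{RS} desingularized all nondegenerate rotating patches. They have since treated the Hill--Norbury vortex rings \cite{RS2}. To our knowledge, no noncircular steady patch of \eqref{sqg} has been desingularized for any $\alpha>0$. Nor do we know of an earlier family of nonradial, compactly supported fronts that remain almost sharp for all time, uniformly as $\delta\to0$.

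\subsection{Main results and discussion}

Given a patch and a function $Q$ as in \eqref{Q}, define for $h\in C^1(\Sigma)$ and $p\in\Sigma$
\begin{equation}\label{L}
\begin{aligned}
Lh(p)&=\int_\Sigma K(p-q)\big(h(p)-h(q)\big)\dd\mu(q)-a(p)h(p),\\
a(p)&=\int_\Sigma K(p-q)\big(1-\nu(p)\cdot\nu(q)\big)\dd\mu(q)+\nu(p)\cdot\nabla Q(p).
\end{aligned}
\end{equation}
Both integrals converge absolutely, and $L$ is symmetric in $L^2(\mu)$. By Lemma \ref{first variation}, $-L$ is the linearization of the steady patch equation. A \emph{Killing field} is a vector field $X(x)=\varpi x^\perp+e$ with $\varpi\in\R$ and $e\in\R^2$.

\begin{defn}[Admissible patches]\label{def adm}
Let $(\theta_0,Q)$ be a steady patch, and let $G$ be a finite, possibly trivial, group of isometries preserving $\theta_0$ and $Q$. The triple $(\theta_0,Q,G)$ is admissible if the following hold.
\begin{enumerate}
\item If $\alpha<1$, then $\nu\cdot\nabla\Psi_0<0$ on $\Sigma$. Nothing is required here if $\alpha\ge1$.
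\item Every $G$-invariant $\phi\in C^\infty(\Sigma)$ satisfying
\begin{equation}\label{nondeg}
L\phi=0\quad\text{and}\quad\int_{\Sigma_i}\phi\dd\mu=0\ \text{ for }i=1,\dots,n
\end{equation}
has the form $\phi=X\cdot\nu$ for a Killing field $X$ with $X\cdot\nabla Q\equiv0$.
\end{enumerate}
\end{defn}

The functions $X\cdot\nu$ in the second item always satisfy \eqref{nondeg}, so the condition says that there are no further solutions. By a \emph{profile} we mean a nondecreasing $\gamma\in C^\infty(\R)$ with $\gamma=0$ on $(-\infty,-1]$ and $\gamma=1$ on $[1,\infty)$.

\begin{introthm}[Desingularization of admissible patches]\label{main1}
Let $0<\alpha<2$, let $(\theta_0,Q,G)$ be admissible, let $\gamma$ be a profile, and let $\varepsilon>0$. There are positive constants $\delta_\star$, $\tau_0$, $C$, and $\{C_j\}_{j\ge1}$ such that for each $0<\delta\le\delta_\star$ there is a $G$-invariant $\theta_\delta\in C^\infty_{\rm c}(\R^2)$ with the following properties.
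\begin{enumerate}
\item $\theta_\delta$ solves \eqref{steady} with the same $Q$ as the patch.
\item $\theta_\delta(x)=\theta_0(x)$ whenever $\operatorname{dist}(x,\Sigma)\ge C\delta$. For each $p\in\Sigma$, the function $\tau\mapsto\theta_\delta(p+\tau\nu(p))$ is nonincreasing on $[-\tau_0,\tau_0]$.
\item $\|\nabla^j\theta_\delta\|_{L^\infty}\le C_j\delta^{-j}$ for every $j\ge1$.
\item If $\alpha\ge1$, there is $h_\delta$ with $\|h_\delta\|_{C^2(\Sigma)}\le C\delta$ such that
\[
\Big|\theta_\delta(p+\tau\nu(p))-\theta_-(p)-\sigma(p)\,\gamma\Big(\frac{h_\delta(p)-\tau}{\delta}\Big)\Big|\le\varepsilon\qquad\text{for }p\in\Sigma,\ |\tau|\le\tau_0.
\]
\end{enumerate}
\end{introthm}

Our second result supplies examples.

\begin{introthm}[Existence of admissible patches]\label{main2}
The following steady patches are admissible for every group $G$ as in Definition \ref{def adm}.
\begin{enumerate}
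\item For $0<\alpha<2$ and $m\ge2$, the noncircular $m$-fold rotating patches that are close enough to their bifurcation point on the disk. See Theorem \ref{thm disk} for the precise statement.
\item Sufficiently concentrated, nearly circular patches around a nondegenerate configuration of point vortices. For $1\le\alpha<2$ these include the corotating and traveling pairs of \cite{CQZZ}. See Theorem \ref{thm points}.
\end{enumerate}
\end{introthm}

Together, the two theorems give a statement with no hypotheses.

\begin{introthm}[Almost sharp fronts for all time]\label{main3}
Let $0<\alpha<2$ and $m\ge2$. There are a smooth, bounded, noncircular domain $D$ with $m$-fold dihedral symmetry, a number $\Omega>0$, and constants $C,C_j$ such that, for every sufficiently small $\delta>0$, equation \eqref{sqg} has a rigidly rotating, $m$-fold symmetric solution $\tilde\theta_\delta\in C^\infty(\R\times\R^2;[0,1])$ with the following property. For all $t\in\R$, writing $D(t)=e^{i\Omega t}D$,
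\[
\tilde\theta_\delta(t,\cdot)=\one_{D(t)}\ \text{ where }\operatorname{dist}(\cdot,\partial D(t))\ge C\delta,\qquad\|\nabla^j\tilde\theta_\delta(t,\cdot)\|_{L^\infty}\le C_j\delta^{-j}\ \text{ for all }j\ge1.
\]
\end{introthm}

Compared with \cite{CCG20}, Theorem \ref{main3} covers every $m$ and $\alpha$, gives $C^\infty$ regularity, reaches the patch limit, and needs no computer. Compared with \cite{FR}, it is global in time, though only for steady fronts. We do not decide whether every degenerate steady patch can be desingularized.

Let us describe the proof. The strategy is that of Radu and Stevenson \cite{RS}. One imposes a relation $\theta=g(\Psi[\theta])$ only in a tubular neighborhood of $\Sigma$, with $g$ a regularized Heaviside function. Then one extracts from the linearized patch equation a nonlinear bound that is uniform in the regularization, even though the derivative of the regularized problem is not.

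In \cite{RS} this is done in a $C^1$ neighborhood of $\Psi_0$, using its level sets as coordinates. For $\alpha\ge1$ no such neighborhood exists, because $\nu\cdot\nabla\Psi_0=-\infty$ on $\Sigma$. The dominant velocity inside the layer is induced by the layer itself, and $L$ is unbounded. We make two changes.

First, we choose the profile and compute $g$ from it, so that a model straight front with that profile is an exact solution. The self-induced part of the stream function then cancels, leaving an error $O(\delta)$.

Second, we split the kernel as $K=(K-K_r)+K_r$, where
\[
K_r(x)=(|x|^2+r^2)^{-\alpha/2}
\]
and $r$ is small but independent of $\delta$. The singular part $K-K_r$ is positive, so it preserves order. If the field generated by $K_r$ is frozen, the remaining problem is stable, and two shifted copies of the model front act as barriers. Any instability of the patch is carried by the smoothing operator $K_r*$. We compensate for it by moving the barriers according to a Newton step for $L$. A single application of Schauder's theorem finds the front and its barriers together. Derivatives of the front are estimated only after it has been constructed.

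Several ingredients have precedents. Schauder's theorem is used for desingularization in \cite{EH}. Barriers built from one-dimensional profiles are standard in phase transition problems, and comparison through positivity of a kernel is basic to the theory of nonlocal minimal surfaces \cite{CRS}. The operator $L$ has the form of the nonlocal second variations in \cite{FFMMM}. Removing a Lagrange multiplier by a conservation law is the balancing argument of gluing constructions \cite{Kap}. Our use of scaling in Theorem \ref{thm disk} is in the spirit of \cite{FL}.

Section \ref{sec exist} concerns Theorem \ref{main2}. Section \ref{sec analysis} contains the construction and ends with the proofs of the main theorems. Appendix \ref{app} records two facts from linear analysis.

\subsection{Notation}

We write $x^\perp=(-x_2,x_1)$ and $\T=\R/2\pi\mathbb Z$, and we identify $\R^2$ with $\mathbb C$ when convenient. The unit tangent $\tg$ of $\Sigma$ is oriented so that $\nu=\tg^\perp$. On $\Sigma$, a prime denotes the derivative along $\tg$. We write $D_k\to\D$ if $\partial D_k=\{R_k(s)e^{is}:s\in\T\}$ with $R_k\in C^\infty(\T)$ and $R_k\to1$ in $C^2(\T)$. Functions on such a boundary are regarded as functions of $s$. Finally, for $l\in\N=\{0,1,\dots\}$ and $m\ge1$,
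\begin{equation}\label{disp}
\Lambda_l=\int_0^{2\pi}\frac{1-\cos ls}{(2\sin(s/2))^\alpha}\dd s,\qquad\Omega_m=\Lambda_m-\Lambda_1,\qquad E_m=\operatorname{span}\{\cos ms,\sin ms\}.
\end{equation}

\section{Existence of admissible patches}\label{sec exist}

\subsection{The linearized operator}

For $w\in C^1(\Sigma;\R^2)$ of small norm, let $\theta_0^w$ be obtained from $\theta_0$ by replacing each $\Sigma_i$ with $(\mathrm{id}+w)(\Sigma_i)$.

\begin{lem}[First variation]\label{first variation}
If $(\theta_0,Q)$ is a steady patch, then, uniformly in $p\in\Sigma$,
\[
\Psi[\theta_0^w](p+w(p))=c(p)-L(w\cdot\nu)(p)+O(\|w\|_{C^1}^2).
\]
\end{lem}

\begin{proof}
The field $E(x)=xK(x)$ is homogeneous of degree $1-\alpha>-1$ and satisfies $\operatorname{div}E=(2-\alpha)K$. Fix $p$ and put $v(q)=w(q)-w(p)$. By the divergence theorem,
\[
(K*\theta_0^w)(p+w(p))=\frac1{2-\alpha}\int_\Sigma E(q-p+v)\cdot(\tg+v')^\perp\dd\mu(q).
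\]
Since $|v|\le C\|w\|_{C^1}|p-q|$, the integrand equals
\[
E(q-p)\cdot\nu+DE(q-p)v\cdot\nu+E(q-p)\cdot(v')^\perp+O\big(\|w\|_{C^1}^2|p-q|^{1-\alpha}\big),
\]
and the remainder is integrable. We integrate the third term by parts. There is no contribution from $q=p$, because $E(q-p)\cdot v^\perp=O(|p-q|^{2-\alpha})$. Every matrix $B$ satisfies $Bv\cdot\nu-B\tg\cdot v^\perp=(\operatorname{tr}B)\,v\cdot\nu$. Hence $\Psi[\theta_0^w](p+w(p))=\Psi_0(p)+\mathcal Tw(p)+O(\|w\|_{C^1}^2)$, where
\[
\mathcal Tw(p)=\int_\Sigma K(p-q)\big(w(q)-w(p)\big)\cdot\nu(q)\dd\mu(q)+w(p)\cdot\nabla Q(p).
\]
For scalar $f$ we have $\mathcal T(f\nu)=-Lf$ and $\mathcal T(f\tg)=f\,\mathcal T\tg$.

Sliding $\Sigma$ along itself by arclength $\epsilon$ corresponds to $w=\epsilon\tg+O_{C^1}(\epsilon^2)$ and leaves the patch unchanged. Thus $\mathcal T\tg=(\Psi_0|_\Sigma)'$, which vanishes for a steady patch.
\end{proof}

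The identity $\mathcal T\tg=(\Psi_0|_\Sigma)'$ holds for any patch, and $\mathcal T\tg=0$ is the contour dynamics equation $u\cdot\nu=\nabla^\perp Q\cdot\nu$. So Definition \ref{def patch} agrees with the definition used in \cite{CCG16,CQZZ}.

\begin{coro}[Identities from symmetries]
Let $(\theta_0,Q)$ be a steady patch. For every Killing field $X$,
\begin{equation}\label{id killing}
-L(X\cdot\nu)=X\cdot\nabla Q.
\end{equation}
If $Q=\Omega|x|^2/2$, then
\begin{equation}\label{id scaling}
-L(x\cdot\nu)=(2-\alpha)c+\alpha Q.
\end{equation}
If $e\in\R^2$ and $\psi_i=\sigma_iK*\one_{D_i}$, then
\begin{equation}\label{id one}
-L(\one_{\Sigma_i}\,e\cdot\nu)=\begin{cases}e\cdot\nabla(\Psi_0-\psi_i)&\text{on }\Sigma_i,\\-e\cdot\nabla\psi_i&\text{on }\Sigma\setminus\Sigma_i.\end{cases}
\end{equation}
\end{coro}

\begin{proof}
Apply Lemma \ref{first variation} to three families of deformations and differentiate. The flow of $X$ does not change the boundary values of $K*\theta_0$. Dilation by $1+\epsilon$ multiplies them by $(1+\epsilon)^{2-\alpha}$, and multiplies those of $Q$ by $(1+\epsilon)^2$. Translating $D_i$ alone translates $\psi_i$ and fixes $\Psi_0-\psi_i$.
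\end{proof}

For any patch and $r>0$, put
\begin{equation}\label{b}
b_r(p)=\int_\Sigma K_r(p-q)\dd\mu(q)-a(p).
\end{equation}
As $r\downarrow0$, the continuous functions $b_r$ increase to $+\infty$ if $\alpha\ge1$, and to $-\nu\cdot\nabla\Psi_0$ if $\alpha<1$. Symmetrizing \eqref{L} and using $K\ge K_r$ gives
\begin{equation}\label{garding}
\int_\Sigma\phi L\phi\dd\mu\ge\int_\Sigma b_r\phi^2\dd\mu-\iint_{\Sigma\times\Sigma}K_r(p-q)\phi(p)\phi(q)\dd\mu\dd\mu.
\end{equation}

\begin{lem}[Approximate kernels near the disk]\label{lem compact}
Let $m\ge1$, $D_k\to\D$, and $\Omega^k\to\Omega_m$. Let $L_k$ be the operator \eqref{L} for $\one_{D_k}$ and $Q=\Omega^k|x|^2/2$. These patches need not be steady.
\begin{enumerate}
\item If $\alpha<1$, then $-\nu\cdot\nabla\Psi[\one_{D_k}]$ has a positive lower bound on $\partial D_k$, uniformly for large $k$.
\item Suppose that $\phi_k\in C^\infty(\partial D_k)$ has mean zero, that $\phi_k\rightharpoonup\phi$ in $L^2(\T)$, and that $L_k\phi_k-c_k\to0$ in $L^2(\T)$ for some constants $c_k$. Then $\phi\in E_m$. If $\phi=0$, then $\|\phi_k\|_{L^2}\to0$.
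\end{enumerate}
\end{lem}

\begin{proof}
The coefficients $a$ converge uniformly to $\Lambda_1+\Omega_m=\Lambda_m$. By Lemma \ref{lem disp} we can fix $r$ with $\int_\T K_r(1-e^{is})\dd s>\Lambda_m$. Then $b_r\ge\beta>0$ on $\partial D_k$ for all large $k$, which proves the first item.

By dominated convergence, $L_ke^{ils}\to(\Lambda_{|l|}-\Lambda_m)e^{ils}$ boundedly and pointwise. For $l\ne0$, test the equation for $\phi_k$ against $e^{ils}$ minus its mean over $\partial D_k$, and use the symmetry of $L_k$. In the limit, $(\Lambda_{|l|}-\Lambda_m)\int_\T\phi e^{ils}\dd s=0$. Also $\int_\T\phi\dd s=0$. The $\Lambda_l$ are distinct by Lemma \ref{lem disp}, so $\phi\in E_m$.

Finally, $\int\phi_kL_k\phi_k\dd\mu\to0$. If $\phi=0$, the double integral in \eqref{garding} also tends to zero, and hence $\|\phi_k\|_{L^2}\to0$.
\end{proof}

\subsection{Perturbations of the disk}

We use the following existence result, stated in the normalization of \eqref{sqg}.

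\begin{thm}[Bifurcation from the disk, \cite{HH,CCG16}]\label{thm cited}
Let $0<\alpha<2$ and $m\ge2$. There are steady patches $(\one_{D_k},\Omega^k|x|^2/2)$ with $D_k\to\D$ and $\Omega^k\to\Omega_m$ such that each $R_k$ is smooth, nonconstant, even, and $2\pi/m$-periodic.
\end{thm}

The direction of the bifurcation is not needed for admissibility.

\begin{thm}[Admissibility near the disk]\label{thm disk}
Let $m\ge2$, and let $(\one_{D_k},\Omega^k|x|^2/2)$ be any steady patches with $D_k\to\D$, $\Omega^k\to\Omega_m$, and $R_k$ nonconstant. For large $k$ they are admissible with trivial $G$.
\end{thm}

\begin{proof}
The first item of Definition \ref{def adm} follows from Lemma \ref{lem compact}. Let $\mathcal Z_k$ be the space of smooth solutions of \eqref{nondeg}. By \eqref{id killing} it contains
\[
\rho_k=x^\perp\cdot\nu=(|x|^2/2)',
\]
which is nonzero. It suffices to show that $\dim\mathcal Z_k=1$ for large $k$. Suppose instead that $\dim\mathcal Z_k\ge2$ along a subsequence.

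By Lemma \ref{lem compact} we may assume that $\rho_k/\|\rho_k\|_{L^2}\rightharpoonup\rho\in E_m\setminus\{0\}$. Let $f_k$ be $R_k^2/(2\|\rho_k\|_{L^2})$ minus its mean over $\T$. Then $f_k$ converges uniformly to a function $f$ of mean zero with $\partial_sf=\pm\rho$. The functions $\rho$ and $f$ span $E_m$.

Choose $\phi_k\in\mathcal Z_k$ with $\|\phi_k\|_{L^2}=1$ and $\int_\T\phi_k\rho\dd s=0$. Pair \eqref{id scaling} with $\phi_k$. Since $L_k\phi_k=0$, $\phi_k$ has mean zero, and $\Omega^k\to\Omega_m>0$, we obtain $\int\phi_kf_k\dd\mu=0$ for large $k$. By Lemma \ref{lem compact}, a subsequence of $\phi_k$ converges weakly to a nonzero element of $E_m$. This element is orthogonal to both $\rho$ and $f$, a contradiction.
\end{proof}

\subsection{Perturbations of point vortices}

Let $n\ge2$ and $\Gamma_1,\dots,\Gamma_n\ne0$. Steady configurations of point vortices with these strengths are the critical points of
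\[
\mathcal W(\mathsf x_1,\dots,\mathsf x_n)=\sum_{i<j}\Gamma_i\Gamma_jK(\mathsf x_i-\mathsf x_j)+\sum_i\Gamma_iQ(\mathsf x_i).
\]
Put $d=1$ in the rotating case of \eqref{Q} and $d=2$ in the traveling case. We call a critical point $\mathsf x$ \emph{nondegenerate} if $\dim\ker D^2\mathcal W(\mathsf x)\le d$.

Both classical pairs are nondegenerate. To see this, let $y=\mathsf x_1-\mathsf x_2$ and $z=\mathsf x_1+\mathsf x_2$. For the corotating pair, with $\Gamma_1=\Gamma_2=1$ and $\Omega>0$, we have $\mathcal W=K(y)+\Omega(|y|^2+|z|^2)/4$. Its Hessian is positive definite on the span of the $z$ directions and the radial $y$ direction. For the traveling pair, with $\Gamma_1=-\Gamma_2=1$, we have $\mathcal W=-K(y)+Wy_2$, and $D^2K(y)$ is invertible.

For these two configurations and $1\le\alpha<2$, it is proved in \cite{CQZZ} that steady patches as in the hypothesis of the next theorem exist.

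\begin{thm}[Admissibility near point vortices]\label{thm points}
Let $\mathsf x$ be a nondegenerate critical point of $\mathcal W$. Let $(\theta^k,Q^k)$ be steady patches, where $Q^k\to Q$ is of the same type as $Q$ and
\[
\theta^k=\sum_{i=1}^n\frac{\Gamma_i}{\pi\epsilon_k^2}\one_{\mathsf x_i+\epsilon_kD_i^k},\qquad\epsilon_k\downarrow0,\qquad D_i^k\to\D.
\]
For large $k$ they are admissible with trivial $G$.
\end{thm}

\begin{proof}
Regard a function $\phi$ on $\Sigma$ as a tuple $(\phi_i)\in L^2(\T)^n$. Let $L_i^k$ be the operator \eqref{L} for $\one_{D_i^k}$ and $Q=0$. The total mass of $\mu$ is $O(\epsilon_k^{-1})$, so scaling gives, in $L^2(\T)$,
\begin{equation}\label{scaled}
(L\phi)_i=\frac{|\Gamma_i|}{\pi}\epsilon_k^{-1-\alpha}\Big(L_i^k\phi_i+O\big(\epsilon_k^\alpha\|\phi\|_{L^2(\T)^n}\big)\Big).
\end{equation}
If $\alpha<1$, the self-induced part of $-\nu\cdot\nabla\Psi[\theta^k]$ is at least a positive multiple of $\epsilon_k^{-1-\alpha}$, by Lemma \ref{lem compact} with $m=1$. The rest is bounded. This gives the first item of Definition \ref{def adm}.

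Let $\mathcal Z_k'$ be the space of smooth $\phi$ that have mean zero on each component and for which $L\phi$ is locally constant. By \eqref{id killing} it contains the $d$-dimensional space of functions $X\cdot\nu$, where $X\in\R x^\perp$ in the rotating case and $X\in\R^2$ in the traveling case. For these fields $X\cdot\nabla Q^k$ is a constant, and it vanishes if $L(X\cdot\nu)=0$. It therefore suffices to show that $\dim\mathcal Z_k'\le d$ for large $k$.

Suppose this fails along a subsequence. Define $v(\phi)\in(\R^2)^n$ by
\[
v_i(\phi)=\frac{\operatorname{sgn}\Gamma_i}{\pi}\int_\T\phi_i(s)(\cos s,\sin s)\dd s.
\]
Choose $\phi^k\in\mathcal Z_k'$ of unit norm with $v(\phi^k)\perp\ker D^2\mathcal W(\mathsf x)$. By \eqref{scaled} and Lemma \ref{lem compact} with $m=1$, a subsequence converges weakly to a nonzero element of $E_1^n$. Hence $v(\phi^k)\to v\ne0$, and $v\perp\ker D^2\mathcal W(\mathsf x)$.

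Since $\phi^k$ has mean zero on $\Sigma_j$, Taylor's formula gives
\[
\int_{\Sigma_j}\phi^kf^k\dd\mu\to\Gamma_j\,v_j\cdot\nabla f(\mathsf x_j)\qquad\text{whenever }f^k\to f\text{ in }C^2\text{ near }\mathsf x_j.
\]
The function $\one_{\Sigma_i}\,e\cdot\nu$ has mean zero on each component, so $\int\phi^kL(\one_{\Sigma_i}\,e\cdot\nu)\dd\mu=0$. We insert \eqref{id one} and note that $\psi_i\to\Gamma_iK(\cdot-\mathsf x_i)$ smoothly away from $\mathsf x_i$. As $e$ is arbitrary, the limit reads
\[
\Gamma_iD^2Q\,v_i+\sum_{j\ne i}\Gamma_i\Gamma_jD^2K(\mathsf x_i-\mathsf x_j)(v_i-v_j)=0,\qquad i=1,\dots,n.
\]
This says that $D^2\mathcal W(\mathsf x)v=0$, a contradiction.
\end{proof}

\section{Analysis near admissible patches}\label{sec analysis}

Throughout this section we fix an admissible triple $(\theta_0,Q,G)$ and a profile $\gamma$. Near $\Sigma$ we use the coordinates $x=p+\tau\nu(p)$, and functions on $\Sigma$ are extended to be independent of $\tau$. Let $U=\{|\tau|<\tau_0\}$. We take $\tau_0$ so small that the coordinates are smooth near $\overline U$ and their Jacobian $J=1+O(\tau)$ lies in $[1/2,2]$ there.

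A \emph{transition} is a continuous $\omega:\overline U\to[0,1]$ that is nonincreasing in $\tau$, equal to $1$ near $\tau=-\tau_0$, and equal to $0$ near $\tau=\tau_0$. It determines the continuous, compactly supported function
\[
\Theta[\omega]=\theta_-+\sigma\omega\ \text{ in }U,\qquad\Theta[\omega]=\theta_0\ \text{ outside }U,
\]
which satisfies $|\Theta[\omega]|\le\|\theta_0\|_{L^\infty}$.

\subsection{Preliminary estimates}

Our first lemma fixes the value of $\tau_0$.

\begin{lem}[Monotonicity of the stream function]\label{lem mono}
If $\tau_0$ is small enough, then for every transition $\omega$ the function $\Psi[\Theta[\omega]]$ is nonincreasing in $\tau$ on $\overline U$.
\end{lem}

\begin{proof}
Write $\Theta=\Theta[\omega]$. If $\alpha<1$, then $\nabla K$ is locally integrable, $\Psi_0\in C^1$, and
\[
\|\nabla\Psi[\Theta]-\nabla\Psi_0\|_{L^\infty}\le C|U|^{(1-\alpha)/2}.
\]
The claim then follows from the first item of Definition \ref{def adm}.

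Let $\alpha\ge1$. By mollifying in $(p,\tau)$ and taking a uniform limit, we may assume that $\omega$ is smooth. Extend $\nu$ to a field in $C^\infty_{\rm c}(\R^2;\R^2)$ that is independent of $\tau$ near $\Sigma$. This extension is fixed before $\tau_0$ is chosen. For $x=p+\tau\nu(p)\in\overline U$,
\[
\partial_\tau(K*\Theta)(x)=\int_UK(x-y)\,\partial_\tau\Theta(y)\dd y+\int_{\R^2}K(x-y)\big(\nu(x)-\nu(y)\big)\cdot\nabla\Theta(y)\dd y.
\]
The field $y\mapsto K(x-y)(\nu(x)-\nu(y))$ lies in $W^{1,1}_{\rm loc}$ and has divergence $O(|x-y|^{-\alpha})$. After an integration by parts, the second term is therefore bounded independently of $\omega$ and $\tau_0$. Since $\partial_\tau\Theta\le0$, the first term is at most
\[
-\frac12\int_\Sigma(|p-q|+2\tau_0)^{-\alpha}\dd\mu(q),
\]
which tends to $-\infty$ as $\tau_0\to0$, uniformly in $p$. As $\nabla Q$ is bounded on $U$, the lemma follows.
\end{proof}

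We next build the nonlinearity from the profile. For $0<\delta\le1$ set $\gamma_\delta=\gamma(\cdot/\delta)$ and
\[
N(z)=\int_0^z\int_{-1}^1(s^2+y^2)^{-\alpha/2}\dd s\dd y,\qquad P=N*\gamma_\delta',\qquad\ell_\delta=\delta N'(\delta).
\]
The function $N$ is odd, and $N'$ is positive, locally integrable, and decreasing in $|z|$. Thus $P$ is smooth with $P'>0$. We define $g\in C^\infty(\R;[0,1])$ by
\begin{equation}\label{g}
g(P(y))=\gamma_\delta(y)\quad\text{for }y\in\R,
\end{equation}
extended by $0$ below the range of $P$ and by $1$ above it. It is nondecreasing.

\begin{lem}[The regularized Heaviside function]\label{lem g}
We have $\ell_\delta\to0$ as $\delta\to0$. With constants independent of $\delta$,
\begin{equation}\label{ell}
\delta+\delta^{2-\alpha}+N(2\delta)\le C\ell_\delta\qquad\text{and}\qquad\|g^{(j)}\|_{L^\infty}\le C_j\ell_\delta^{-j}\ \text{ for }j\ge1.
\end{equation}
\end{lem}

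\begin{proof}
First, $\ell_\delta\le N(\delta)\to0$. Next, $N'(\delta)\ge N'(1)$, and integrating only over $|s|\le\delta$ gives $\delta^{1-\alpha}\le CN'(\delta)$. In the integral defining $N(2\delta)$, the region $|s|\le\delta$ contributes $O(\delta^{2-\alpha})$. Elsewhere the integrand is at most $C(s^2+\delta^2)^{-\alpha/2}$. This proves the first inequality.

For $j\ge1$ we have $P^{(j)}=N'*\gamma_\delta^{(j)}$. On $[-\delta,\delta]$ this gives
\[
P'\ge N'(2\delta)\ge2^{-\alpha}N'(\delta),\qquad|P^{(j)}|\le C_j\delta^{-j}N(2\delta).
\]
So on $[-1,1]$ the function $\tilde P=P(\delta\,\cdot)/\ell_\delta$ has uniformly bounded derivatives and satisfies $\tilde P'\ge2^{-\alpha}$. Since $g(\ell_\delta\,\cdot)=\gamma\circ\tilde P^{-1}$ on $\tilde P([-1,1])$ and is locally constant elsewhere, the second inequality follows.
\end{proof}

For small $\delta$ and small $h\in C^1(\Sigma)$, the \emph{model front} with displacement $h$ is
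\[
\omega^h=\gamma_\delta(h(p)-\tau),\qquad\Theta^h=\Theta[\omega^h].
\]
In the next estimate it is essential that $C_0$ does not depend on $A$.

\begin{prop}[Stream function of a model front]\label{prop expansion}
There is $C_0$, depending only on $\alpha$ and $(\theta_0,Q)$, with the following property. For each $A>0$ there is $C_A$ such that, if $\delta$ is small depending on $A$, $\|h\|_{C^1}\le A\delta$, and $|h(p)-\tau|\le\delta$, then
\[
\big|\Psi[\Theta^h](p+\tau\nu(p))-c-\sigma P(h(p)-\tau)+Lh(p)\big|\le C_0\delta+C_A\delta\ell_\delta.
\]
\end{prop}

\begin{proof}
We first treat a sharp front. Let $w=f\nu$ with $\|f\|_{C^1}$ small, and let $x=p+(f(p)+z)\nu(p)$ with $z\ne0$ small. This point is not on the displaced boundary, and
\[
\partial_\tau(K*\theta_0^w)(x)=-\int_\Sigma K(x-q-w(q))\;\nu(p)\cdot(\tg+w')^\perp(q)\dd\mu(q).
\]
Fix a small $s_0>0$. If $q$ lies at signed arclength $s$ from $p$ with $|s|\le s_0$, then
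\[
x-q-w(q)=z\nu(p)-s\tg(p)+O\big(|s|(|s|+\|f\|_{C^1})\big).
\]
For such $q$ the integrand is therefore $(s^2+z^2)^{-\alpha/2}\big(1+O(|s|+\|f\|_{C^1})\big)$. The rest of $\Sigma$ contributes $O(1)$. Since $|s|^{1-\alpha}$ is integrable, we find
\[
\partial_\tau\Psi[\theta_0^w](x)=-\sigma N'(z)+O\big(1+\|f\|_{C^1}N'(z)\big).
\]
Integrating from $z=0$, where Lemma \ref{first variation} applies, yields
\begin{equation}\label{sharp}
\Psi[\theta_0^{f\nu}](x)=c-Lf(p)-\sigma N(z)+O\big(|z|+\|f\|_{C^1}|N(z)|+\|f\|_{C^1}^2\big).
\end{equation}
The implied constant depends only on $\alpha$ and $(\theta_0,Q)$.

A model front is an average of sharp fronts:
\[
\Theta^h=\int_{-1}^1\gamma'(t)\,\theta_0^{(h-\delta t)\nu}\dd t.
\]
Apply \eqref{sharp} with $f=h-\delta t$ and $z=\tau-h(p)+\delta t$, so that $|z|\le2\delta$, and average in $t$. The term $-N(z)$ averages to $P(h(p)-\tau)$. Moreover $Lf=Lh+\delta ta$. The errors $\delta ta$ and $O(|z|)$ give $C_0\delta$. By \eqref{ell}, the other two errors are at most $C_A\delta\ell_\delta$.
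\end{proof}

\subsection{The Newton correction and the barriers}

Let $\mathcal Z$ be the space of smooth $G$-invariant solutions of \eqref{nondeg}. Let $\mathcal M$ be the direct sum of $\mathcal Z$ and the space of $G$-invariant locally constant functions on $\Sigma$. Both are finite dimensional by Lemma \ref{lem fredholm}. A subscript $G$ indicates $G$-invariant functions.

\begin{lem}[Linear solvability]\label{lem solve}
There are bounded linear maps $\mathsf H:C^3_G(\Sigma)\to C^2_G(\Sigma)$ and $\mathsf M:C^3_G(\Sigma)\to\mathcal M$ with $L\mathsf HF=F+\mathsf MF$.
\end{lem}

\begin{proof}
Let $\mathcal N$ be the kernel of $L$ in $C^\infty(\Sigma)$. Suppose that $\phi\in\mathcal N_G$ is orthogonal to $\mathcal M$ in $L^2(\mu)$. Being invariant, it is orthogonal to all locally constant functions. Hence $\phi\in\mathcal Z$, and so $\phi=0$. It follows that the orthogonal projection $\mathcal M\to\mathcal N_G$ is onto.

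We can therefore choose $\mathsf MF\in\mathcal M$, linearly and boundedly in $F$, with $F+\mathsf MF\perp\mathcal N_G$. By invariance, $F+\mathsf MF\perp\mathcal N$. Apply the right inverse from Lemma \ref{lem fredholm}, average over $G$, and use $H^3(\Sigma)\subset C^2(\Sigma)$.
\end{proof}

By the monotone convergence noted after \eqref{b}, the compactness of $\Sigma$, and the first item of Definition \ref{def adm}, we can fix $r>0$ with $\beta=\min_\Sigma b_r>0$. If $\alpha\ge1$, we can make $\beta$ as large as we wish. Put
\begin{equation}\label{eta}
\eta=(C_0+1)\delta/\beta.
\end{equation}
The next result is the nonlinear estimate on which the construction rests.

\begin{prop}[Barriers]\label{prop barrier}
Let $A>0$, and let $\delta$ be small depending on $A$ and $r$. Suppose that $\|h\|_{C^1}\le A\delta$, that $\omega$ is a transition with $\omega^{h-\eta}\le\omega\le\omega^{h+\eta}$, and that $\lambda\in C^0(\Sigma)$ satisfies
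\begin{equation}\label{newton}
Lh=K_r*(\Theta[\omega]-\Theta^h)+\lambda\quad\text{on }\Sigma.
\end{equation}
Then $V=(\Psi[\Theta[\omega]]+\lambda-c)/\sigma$ satisfies $\omega^{h-\eta}\le g(V)\le\omega^{h+\eta}$ on $\overline U$.
\end{prop}

\begin{proof}
Write $\Theta=\Theta[\omega]$. The constants in $O(\cdot)$ may depend on $A$ and $r$. Consider first a point $x=p+\tau\nu(p)$ with $|h(p)+\eta-\tau|\le\delta$. Since $K\ge K_r$ and $\Theta\le\Theta^{h+\eta}$,
\begin{equation}\label{compare}
\Psi[\Theta]\le\Psi[\Theta^{h+\eta}]+K_r*(\Theta-\Theta^h)-K_r*(\Theta^{h+\eta}-\Theta^h).
\end{equation}
We estimate the three terms at $x$. By Proposition \ref{prop expansion} and $L1=-a$,
\[
\Psi[\Theta^{h+\eta}](x)\le c+\sigma P(h+\eta-\tau)-Lh+\eta a+C_0\delta+O(\delta\ell_\delta).
\]
The kernel $K_r$ is Lipschitz, $|x-p|=O(\delta)$, and $\|\Theta-\Theta^h\|_{L^1}=O(\delta)$. So \eqref{newton} gives
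\[
K_r*(\Theta-\Theta^h)(x)=Lh-\lambda+O(\delta^2).
\]
Finally, $\omega^{h+\eta}-\omega^h$ is nonnegative, is supported within $O(\delta)$ of $\Sigma$, and has integral $\eta$ along each normal segment. Hence
\[
K_r*(\Theta^{h+\eta}-\Theta^h)(x)=\eta\int_\Sigma K_r(p-q)\dd\mu(q)+O(\delta^2).
\]
We insert these estimates into \eqref{compare} and use \eqref{b} and \eqref{eta}. For small $\delta$,
\[
\sigma\big(V(x)-P(h+\eta-\tau)\big)\le-\eta b_r+C_0\delta+O(\delta\ell_\delta)\le-\delta+O(\delta\ell_\delta)<0.
\]
By \eqref{g} and the monotonicity of $g$, it follows that $g(V)\le\omega^{h+\eta}$ wherever $|h+\eta-\tau|\le\delta$.

In particular $g(V)=0$ at $\tau=h+\eta+\delta$. By Lemma \ref{lem mono}, $g(V)=0$ for all larger $\tau$. For $\tau\le h+\eta-\delta$ we have $\omega^{h+\eta}=1$. This proves the upper bound on all of $\overline U$.

For the lower bound, replace $\eta$ by $-\eta$, which reverses \eqref{compare}. The same computation gives
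\[
\sigma\big(V-P(h-\eta-\tau)\big)\ge\eta b_r-C_0\delta-O(\delta\ell_\delta)>0\qquad\text{where }|h-\eta-\tau|\le\delta.
\]
Lemma \ref{lem mono} then gives $g(V)=1$ for $\tau\le h-\eta-\delta$, while $\omega^{h-\eta}=0$ for $\tau\ge h-\eta+\delta$.
\end{proof}

\subsection{Solution of the regularized equation}

\begin{prop}[Existence up to a multiplier]\label{prop fixed}
There is $A>0$ such that, for all small $\delta$, there are $\lambda\in\mathcal M$, a function $h$ with $\|h\|_{C^2}\le A\delta$, and a $G$-invariant transition $\omega$ with $\omega^{h-\eta}\le\omega\le\omega^{h+\eta}$, for which $\theta=\Theta[\omega]$ belongs to $C^\infty_{\rm c}(\R^2)$ and satisfies
\begin{equation}\label{semilinear}
\theta=\theta_-+\sigma\,g\Big(\frac{\Psi[\theta]+\lambda-c}{\sigma}\Big)\quad\text{in }U.
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal K$ be the set of pairs $(\omega,h)\in C^0_G(\overline U)\times C^1_G(\Sigma)$ such that $0\le\omega\le1$, $\omega$ is nonincreasing in $\tau$, and $\|h\|_{C^1}\le A\delta$. It is nonempty, closed, and convex. The constant $A$ is chosen below, and we assume $A\delta+\eta+\delta<\tau_0/2$.

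For $(\omega,h)\in\mathcal K$ define
\[
\hat\omega=\max\big\{\omega^{h-\eta},\min\{\omega,\omega^{h+\eta}\}\big\},\qquad F=K_r*(\Theta[\hat\omega]-\Theta^h)\big|_\Sigma,
\]
and
\[
\omega^*=g\Big(\frac{\Psi[\Theta[\hat\omega]]+\mathsf MF-c}{\sigma}\Big),\qquad h^*=\mathsf HF.
\]
All of these functions are $G$-invariant. The truncation $\hat\omega$ is a transition, so $\omega^*$ is nonincreasing in $\tau$ by Lemma \ref{lem mono}. Furthermore,
\[
\|\Theta[\hat\omega]-\Theta^h\|_{L^1}\le\|\Theta^{h+\eta}-\Theta^{h-\eta}\|_{L^1}\le4\eta\,\mu(\Sigma).
\]
Since $K_r$ is smooth with bounded derivatives, $\|F\|_{C^3}+\|h^*\|_{C^2}\le C_r\delta$, where $C_r$ does not depend on $A$ or $\delta$. We take $A=C_r$.

Then $(\omega,h)\mapsto(\omega^*,h^*)$ maps $\mathcal K$ continuously into itself. Its image is relatively compact. Indeed, $h^*$ is bounded in $C^2$, $\mathsf MF$ is bounded in a finite dimensional space, and the functions $K*\Theta[\hat\omega]$ are equicontinuous because $K\in L^1_{\rm loc}$. Schauder's theorem gives a fixed point $(\omega,h)$.

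Put $\lambda=\mathsf MF$. The equation $h=\mathsf HF$ implies \eqref{newton} for the transition $\hat\omega$. By Proposition \ref{prop barrier}, $\omega=\omega^*$ lies between $\omega^{h-\eta}$ and $\omega^{h+\eta}$. Hence $\hat\omega=\omega$, and \eqref{semilinear} holds.

It remains to prove smoothness. Convolution with $K$ maps compactly supported functions of H\"older class $C^s$, $s\ge0$, into $C^{s'}_{\rm loc}$ for every $s'<s+2-\alpha$; see \cite[Chapter V]{Ste} or \cite[Propositions 2.8 and 2.9]{Sil}. The function $\theta$ is locally constant outside $\{|\tau|\le\tau_0/2\}$ and satisfies \eqref{semilinear} in $U$, where $g$ and $\lambda$ are smooth. Iterating gives $\theta\in C^\infty_{\rm c}(\R^2)$.
\end{proof}

The second item of Definition \ref{def adm} is used only in the next step.

\begin{prop}[Removal of the multiplier]\label{prop multiplier}
For small $\delta$, the function $\lambda$ in Proposition \ref{prop fixed} is locally constant.
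\end{prop}

\begin{proof}
Let $\zeta$ be the component of $\lambda$ in $\mathcal Z$. By admissibility, $\zeta=X\cdot\nu$ on $\Sigma$ for a Killing field $X$ with $X\cdot\nabla Q=0$. We choose $X$ by a fixed linear map on $\mathcal Z$. Recall that $\operatorname{div}X=0$, so $X$ has zero flux through every closed curve.

Let $V=(\Psi[\theta]+\lambda-c)/\sigma$ and $\mathcal G(y)=\int_0^ytg'(t)\dd t$. By \eqref{semilinear}, $V\nabla\theta=\sigma\nabla\mathcal G(V)$ in $U$. Both $\theta$ and $\mathcal G(V)$ are therefore locally constant near $\partial U$. On each component $U_i$ of $U$, the divergence theorem gives
\[
\int_{U_i}X\cdot\nabla\theta\dd x=0\qquad\text{and}\qquad\int_{U_i}V\,X\cdot\nabla\theta\dd x=0.
\]
Hence $\int_U(\Psi[\theta]+\zeta)\,X\cdot\nabla\theta\dd x=0$.

The quantity $\int(\frac12K*\theta+Q)\theta\dd x$ does not change when $\theta$ is transported by the flow of $X$. Differentiating gives $\int\Psi[\theta]\,X\cdot\nabla\theta\dd x=0$. Using $\nabla\theta_0=-\nu\mu$, we conclude that
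\[
0=\int_U\zeta\,X\cdot\nabla\theta\dd x=-\int_\Sigma\zeta^2\dd\mu-\int_U(\theta-\theta_0)\,X\cdot\nabla\zeta\dd x.
\]
We have $\|\theta-\theta_0\|_{L^1}\le C\delta$, and all norms on $\mathcal Z$ are equivalent. So $\|\zeta\|_{L^2(\mu)}^2\le C\delta\|\zeta\|_{L^2(\mu)}^2$, and $\zeta=0$ for small $\delta$.
\end{proof}

\begin{prop}[Derivative bounds]\label{prop derivatives}
For small $\delta$, the function $\theta$ in Proposition \ref{prop fixed} satisfies $\|\nabla^j\theta\|_{L^\infty}\le C_j\delta^{-j}$ for all $j\ge1$, with $C_j$ independent of $\delta$.
\end{prop}

\begin{proof}
Define the finite quantities
\[
M_j=\delta^j\|\nabla^j\theta\|_{L^\infty},\qquad Y_j=\delta^j\ell_\delta^{-1}\|\nabla^j\Psi[\theta]\|_{L^\infty(U)}.
\]
We know that $M_0\le\|\theta_0\|_{L^\infty}$. Let $0<\rho\le1$, and let $\chi$ be a standard cutoff equal to $1$ on $B(0,\rho\delta)$ and supported in $B(0,2\rho\delta)$. Let $R$ be the diameter of $U\cup\operatorname{supp}\theta_0$. By \eqref{ell} and the definition of $\ell_\delta$,
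\[
\|\chi K\|_{L^1}\le C\rho^{2-\alpha}\ell_\delta,\qquad\|\nabla((1-\chi)K)\|_{L^1(B(0,R))}\le C\int_{\rho\delta}^Rs^{-\alpha}\dd s\le C_\rho\,\ell_\delta/\delta.
\]
In $\nabla^j(K*\theta)$, put all derivatives on $\theta$ in the part with kernel $\chi K$, and all but one in the other part. For $j\ge1$ this gives
\begin{equation}\label{Y}
Y_j\le C_j\rho^{2-\alpha}M_j+C_{j,\rho}(M_{j-1}+1).
\end{equation}
On the other hand, we differentiate \eqref{semilinear} and use Lemma \ref{lem g} and Proposition \ref{prop multiplier}. The chain rule gives
\[
M_j\le C_j'Y_j+C_j'(1+Y_1+\dots+Y_{j-1})^j.
\]
Insert \eqref{Y} and choose $\rho$ with $C_j'C_j\rho^{2-\alpha}\le1/2$. This bounds $M_j$, and then $Y_j$, in terms of $M_{j-1}$ and $Y_1,\dots,Y_{j-1}$. Induction on $j$ completes the proof.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
If $\alpha\ge1$, choose $r$ in \eqref{eta} so small that
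\[
\|\sigma\|_{L^\infty}\|\gamma'\|_{L^\infty}(C_0+1)/\beta\le\varepsilon.
\]
Let $\theta_\delta$ and $h_\delta$ be the functions $\theta$ and $h$ from Proposition \ref{prop fixed}. By Proposition \ref{prop multiplier}, $\theta_\delta$ is a smooth function of $\Psi[\theta_\delta]$ on each component of $U$. Outside $U$ we have $\nabla\theta_\delta=0$. This proves the first item.

The second item holds because $\omega$ is a transition lying between $\omega^{h-\eta}$ and $\omega^{h+\eta}$, and $|h|+\eta+\delta\le C\delta$. The third is Proposition \ref{prop derivatives}. The fourth follows from $|\omega-\omega^h|\le\|\gamma'\|_{L^\infty}\eta/\delta$ and the choice of $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Admissibility for the trivial group implies admissibility for every $G$. The two items thus follow from Theorems \ref{thm disk} and \ref{thm points}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
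Take $D=D_k$ and $\Omega=\Omega^k$ from Theorem \ref{thm cited}, with $k$ so large that $\Omega^k>0$ and Theorem \ref{thm disk} applies. Apply Theorem \ref{main1} with $G$ the dihedral group of order $2m$, and set $\tilde\theta_\delta(t,x)=\theta_\delta(e^{-i\Omega t}x)$.
\end{proof}

\appendix
\section{Tools from linear analysis}\label{app}

\subsection{The dispersion relation of the disk}

\begin{lem}\label{lem disp}
The sequence $\Lambda_l$ in \eqref{disp} is strictly increasing. Its limit is $\int_0^{2\pi}(2\sin(s/2))^{-\alpha}\dd s$, which is infinite when $\alpha\ge1$.
\end{lem}

\begin{proof}
We have $\Lambda_{l+1}-\Lambda_l=2^{2-\alpha}I_l$, where $I_l=\int_0^\pi\sin((2l+1)s)\sin^{1-\alpha}s\dd s$. Integrating the derivative of $\sin((2l+2)s)\sin^{2-\alpha}s$ over $(0,\pi)$ gives
\[
(l+2-\alpha/2)I_{l+1}=(l+\alpha/2)I_l.
\]
Since $I_0>0$, every $I_l$ is positive. The limit follows from the Riemann--Lebesgue lemma, applied to truncations of the kernel when $\alpha\ge1$.
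\end{proof}

\subsection{The Fredholm alternative}

\begin{lem}\label{lem fredholm}
Let $(\theta_0,Q)$ be a steady patch satisfying the first item of Definition \ref{def adm}. Then $\mathcal N=\{\phi\in C^\infty(\Sigma):L\phi=0\}$ is finite dimensional, and $L$ has a bounded right inverse from $\{F\in H^3(\Sigma):F\perp\mathcal N\text{ in }L^2(\mu)\}$ to $H^3(\Sigma)$.
\end{lem}

\begin{proof}
Call a kernel $k(s,t)$ on $\T^2$ \emph{mild} if it is smooth for $t\ne0$ and there is $\varkappa<1$ such that $|\partial_s^jk(s,t)|\le C_j|t|^{-\varkappa}$ for all $j$ and $|t|\le\pi$. For a mild kernel, $\int k(\cdot,t)\dd t$ is smooth. Moreover, the operator $h\mapsto\int k(\cdot,t)h(\cdot+t)\dd t$ is compact on $H^j(\T)$ for each $j\in\N$, since by Minkowski's inequality it is a norm limit of operators with smooth kernels.

Parametrize a component of $\Sigma$ by $p:\T\to\mathbb C$ with constant speed $R$. The quotient $(p(s+t)-p(s))/(e^{i(s+t)}-e^{is})$ is smooth and nowhere zero, and it has modulus $R$ at $t=0$. Hence
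\[
K(p(s+t)-p(s))=R^{-\alpha}|2\sin(t/2)|^{-\alpha}+k(s,t),\qquad|\partial_s^jk|\le C_j|t|^{1-\alpha},
\]
and $k$ is mild. The integrand in the definition of $a$ is also mild, so $a$ is smooth. Different components interact through smooth kernels.

If $\alpha<1$, the whole kernel is mild. Let $B$ be multiplication by the smooth positive function $\int K(\cdot-q)\dd\mu(q)-a=-\nu\cdot\nabla\Psi_0$. Then $B^{-1}$ is bounded and $L-B$ is compact on each $H^j$.

If $\alpha\ge1$, let $B$ act on each component as the Fourier multiplier $1+\sigma R^{1-\alpha}\Lambda_{|l|}$. Then $L-B$ is bounded on each $H^j$, and $B^{-1}$ is compact by Lemma \ref{lem disp}.

In both cases $T=B^{-1}(L-B)$ is compact on each $H^j$. For $h,F\in H^3$, the equation $Lh=F$ is equivalent to $(I+T)h=B^{-1}F$. As $j$ increases, the kernel of $I+T$ in $H^j$ can only shrink, while the annihilator of its range in $H^{-j}$ can only grow. The two have the same finite dimension. So the kernel does not depend on $j$, and it equals $\mathcal N$.

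The set of $F\in H^3$ for which $Lh=F$ is solvable in $H^3$ is therefore a closed subspace of codimension at most $\dim\mathcal N$. By the symmetry of $L$ it is contained in $\mathcal N^\perp$, so it equals $H^3\cap\mathcal N^\perp$. Composing $B^{-1}$ with a bounded right inverse of $I+T$ on its range gives the required map.
\end{proof}

\end{document}
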